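\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of dispersion outside a cylinder]{A short proof of dispersion for the wave equation outside a cylinder in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iandoli and Ivanovici proved that Dirichlet waves outside a circular cylinder in $\R^3$ disperse like free waves, at all times and all frequencies. We give a short proof, based on one uniform estimate for the spectral density outside a disc. It needs neither a parametrix nor Airy asymptotics. It also gives sharp dispersion for the Schr\"odinger equation outside the disc and outside the cylinder.
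\end{abstract}

\maketitle

\section{General setting}

Let $\Omega\subset\R^3$ be the complement of a smooth obstacle and let $\Delta_D$ be its Dirichlet Laplacian. We study the decay of solutions to
\begin{equation}\label{WE}
(\partial_t^2-\Delta_D)u=0\ \text{ in }\Omega,\qquad u|_{t=0}=u_0,\quad \partial_tu|_{t=0}=u_1,\qquad u|_{\partial\Omega}=0 .
\end{equation}
Without an obstacle, $u$ satisfies the space-time estimates introduced by Strichartz \cite{Str} and extended by Ginibre and Velo \cite{GV}, Keel and Tao \cite{KT} and others. They follow from a fixed-time bound: at frequency $1/h$, the half-wave propagator maps $L^1$ to $L^\infty$ with norm $O(h^{-3}\min\{1,h/|t|\})$.

With an obstacle, the fixed-time bound is the harder of the two, because of rays that graze the boundary. Smith and Sogge \cite{SS} obtained Strichartz estimates outside strictly convex obstacles without it. Outside a ball it holds in dimension three and fails in higher dimensions, by work of Ivanovici and Lebeau \cite{IL,Iv}. Inside a cylindrical convex domain, Meas \cite{Meas} obtained it locally in time with a loss.

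Iandoli and Ivanovici \cite{II} proved that there is no loss outside a circular cylinder. For a source away from the boundary they use the Melrose--Taylor parametrix and Kirchhoff's formula. For points near the boundary, rays almost parallel to the axis, and low frequencies, they separate variables and use uniform Airy expansions of Hankel functions. Both parts involve a dyadic decomposition in the angle between the ray and the axis.

Our purpose is to prove their theorem more simply. We remove the axial variable at the outset by passing to the heat semigroup at complex times, which factors over products. This leaves the spectral density outside a disc. We estimate it for all positions of the two points at once, by one-dimensional integrations by parts. The bounds we need on Hankel functions are derived from two classical integral formulas.

Several ideas are borrowed. Separation of variables, with a glancing window of width $k^{1/3}$ in the angular momentum at frequency $k$, is used in \cite[Section 4]{II}. Poisson summation in the angular momentum is a classical form of Watson's transformation \cite{Wat,Nus}. Deducing wave estimates from Schr\"odinger estimates by subordination follows D'Ancona, Pierfelice and Ricci \cite{DPR} and M\"uller and Seeger \cite{MS}; see also \cite{JZ}. Proposition \ref{main} below is an analogue of Zhang's description of the spectral measure on flat cones \cite{Zh}, where the decomposition is explicit.

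From now on $\Omega=\Omega_0\times\R$, where $\Omega_0=\{x\in\R^2:|x|>1\}$, and $\Delta_0$ is the Dirichlet Laplacian on $\Omega_0$. We put $\jp{y}=(1+y^2)^{1/2}$. The positive constants $c,C$, and those implied by $\lesssim$, $\sim$ and $O(\cdot)$, depend only on fixed cutoffs and exponents and on the number of derivatives taken.

\begin{thm}[Iandoli--Ivanovici]\label{thmdisp}
Let $\chi\in C_0^\infty(0,\infty)$ and $\chi_0\in C_0^\infty(\R)$. For all $h>0$ and $t\in\R$,
\begin{align}
\big\|\chi(h\sqrt{-\Delta_D})\,e^{it\sqrt{-\Delta_D}}\big\|_{L^1(\Omega)\to L^\infty(\Omega)}&\lesssim h^{-3}\min\{1,h/|t|\},\label{high}\\
\big\|\chi_0(\sqrt{-\Delta_D})\,e^{it\sqrt{-\Delta_D}}\big\|_{L^1(\Omega)\to L^\infty(\Omega)}&\lesssim (1+|t|)^{-1}.\label{low}
\end{align}
\end{thm}

In \cite[Theorem 1.1]{II} the cutoffs are written as functions of $D_t$. As $D_t$ acts on $e^{\pm it\sqrt{-\Delta_D}}$ by $\pm\sqrt{-\Delta_D}$, that statement is contained in this one.

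\begin{thm}[Iandoli--Ivanovici]\label{thmstr}
Let $2<q\le\infty$, $2\le p<\infty$, $\frac1q+\frac1p\le\frac12$ and $\gamma=\frac32-\frac3p-\frac1q$. Solutions of \eqref{WE} satisfy
$\|u\|_{L^q(\R;L^p(\Omega))}\lesssim\|(-\Delta_D)^{\gamma/2}u_0\|_{L^2}+\|(-\Delta_D)^{(\gamma-1)/2}u_1\|_{L^2}$.
\end{thm}

This is the standard consequence of \eqref{high}. One applies \cite[Theorem 1.2]{KT} at each dyadic frequency and sums with the Littlewood--Paley inequality, which holds because the Dirichlet heat kernel is dominated by the free one \cite{DOS}. We deduce Theorem \ref{thmdisp} from the following result, which at imaginary $z$ is the dispersive estimate for the Schr\"odinger equation.

\begin{thm}\label{thmheat}
For $\Re z\ge0$, $z\ne0$,
\[
\|e^{z\Delta_0}\|_{L^1(\Omega_0)\to L^\infty(\Omega_0)}\lesssim|z|^{-1},\qquad
\|e^{z\Delta_D}\|_{L^1(\Omega)\to L^\infty(\Omega)}\lesssim|z|^{-3/2}.
\]
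\end{thm}

\subsection{The spectral density}

Let $H_\nu=J_\nu+iY_\nu$ be the Hankel function of the first kind and of real order $\nu$. It has no positive zeros. For $k>0$ and $\rho\ge1$, define the scattered mode and the Dirichlet mode by
\[
S_\nu(\rho)=J_\nu(k)\frac{H_\nu(k\rho)}{H_\nu(k)},\qquad
\phi_\nu(\rho)=J_\nu(k\rho)-S_\nu(\rho)=\frac{i\,\Im\big(H_\nu(k)\overline{H_\nu(k\rho)}\big)}{H_\nu(k)} .
\]
Weber's expansion theorem \cite[Chapter IV]{Tit} says that $f\mapsto\int_1^\infty f\,\overline{\phi_n}\,\rho\,d\rho$ is unitary from $L^2(\rho\,d\rho)$ onto $L^2(k\,dk)$, and turns $-\Delta_0$ on the $n$-th angular mode into multiplication by $k^2$. Hence, for $\Re z>0$, the kernel of $e^{z\Delta_0}$ between the points with polar coordinates $(r,\theta)$ and $(s,0)$ is
\begin{equation}\label{kernel}
\frac1{2\pi}\int_0^\infty e^{-zk^2}\mathbf e(k)\,k\,dk,\qquad
\mathbf e(k)=\sum_{n\in\Z}e^{in\theta}\phi_n(r)\overline{\phi_n(s)} .
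\end{equation}

Put $R_\nu=J_\nu(kr)J_\nu(ks)-\phi_\nu(r)\overline{\phi_\nu(s)}$. The last expression for $\phi_\nu$ shows that $\phi_\nu(r)\overline{\phi_\nu(s)}=\Re\big(\phi_\nu(r)H_\nu(ks)\big)$. We thus have two formulas:
\begin{align}
R_\nu&=S_\nu(r)J_\nu(ks)+J_\nu(kr)\overline{S_\nu(s)}-S_\nu(r)\overline{S_\nu(s)},\label{R1}\\
R_\nu&=\frac12\Re\bigg[\Big(1+\frac{\overline{H_\nu(k)}}{H_\nu(k)}\Big)H_\nu(kr)H_\nu(ks)\bigg].\label{R2}
\end{align}
The first will give rapid decay for $\nu>k$, even for points close to the boundary. The second displays the phases for $\nu<k$. Note that $R_{-n}=R_n$ for $n\in\Z$. If $d$ is the Euclidean distance between the two points, Graf's addition formula $\sum_ne^{in\theta}J_n(kr)J_n(ks)=J_0(kd)$ \cite[\S10.23]{DLMF} gives
\begin{equation}\label{split}
\mathbf e(k)=J_0(kd)-U(k),\qquad U(k)=\sum_{n\in\Z}e^{in\theta}R_n .
\end{equation}
We shall show that $\mathbf e$ is a superposition of functions that behave like $J_0(kd)$.

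\begin{dfn}
For $\ell\in\R$ and $a\in C^3(0,\infty)$, let
\[
\|a\|_\ell=\max_{0\le j\le3}\ \sup_{k>0}\ \jp{k\ell}^{1/2}\,|(k\partial_k)^ja(k)| .
\]
Let $\|f\|_\W$ be the infimum of $\sum_m\|a_m\|_{\ell_m}$ over all countable decompositions $f(k)=\sum_me^{ik\ell_m}a_m(k)$.
\end{dfn}

\begin{prop}\label{main}
We have $\|\mathbf e\|_\W\lesssim1$, uniformly in $r,s>1$ and $\theta\in\R$.
\end{prop}

\subsection{From the spectral density to dispersion}

\begin{proof}[Proof of Theorem \ref{thmheat}]
By strong continuity on $L^2$ we may assume $\Re z>0$. The kernel of $e^{z\Delta_D}$ is that of $e^{z\Delta_0}$ times a one-dimensional Gaussian of modulus at most $|4\pi z|^{-1/2}$, so we need only treat $\Delta_0$. Proposition \ref{main} on the diagonal gives $\sum_n|\phi_n(r)|^2\lesssim1$, so \eqref{kernel} converges absolutely. By the same proposition, it suffices to prove
\[
\Big|\int_0^\infty e^{-zk^2+ik\ell}a(k)\,k\,dk\Big|\lesssim|z|^{-1}\qquad\text{when }\|a\|_\ell\le1 .
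\]
The bound $1/\Re z$ is immediate, and we prove the bound $1/|\Im z|$. Absorb $e^{-k^2\Re z}$ into $a$, which keeps $\|a\|_\ell\lesssim1$. By conjugating and rescaling $k$ and $\ell$, we may assume $\Im z=1$. The range $k\le2$ contributes $O(1)$, so we may also assume that $a$ is supported in $k\ge1$. Three integrations by parts (Lemma \ref{ibp}) bound the integral by
\[
C\int_1^\infty\jp{\ell-2k}^{-3}\,k\,\jp{k\ell}^{-1/2}\,dk .
\]
Now $k\jp{k\ell}^{-1/2}\le\jp{\ell-2k}$: the left side is at most $1$ if $|\ell|\ge k$, and $|\ell-2k|\ge k$ otherwise. So the integral is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdisp}]
Let $T=t/h$ and $F(\lambda)=e^{\lambda}\chi(\sqrt\lambda)e^{iT\sqrt\lambda}\in C_0^\infty(0,\infty)$. By Fourier inversion,
\[
\chi(h\sqrt{-\Delta_D})e^{it\sqrt{-\Delta_D}}=F(-h^2\Delta_D)e^{h^2\Delta_D}=\frac1{2\pi}\int_\R\widehat F(\sigma)\,e^{(1-i\sigma)h^2\Delta_D}\,d\sigma .
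\]
By Theorem \ref{thmheat}, the norm in \eqref{high} is at most $Ch^{-3}\int|\widehat F(\sigma)|\jp\sigma^{-3/2}d\sigma$. Since $\|\widehat F\|_{L^2}\lesssim1$, this integral is $O(1)$ by Cauchy--Schwarz. Let now $|T|\ge1$. The range $|\sigma|\ge c|T|$ contributes $O(1/|T|)$, again by Cauchy--Schwarz. If $|\sigma|\le c|T|$ with $c$ small, then on the support of $F$ the phase $T\sqrt\lambda-\sigma\lambda$ has first derivative of size $|T|$ and second derivative $O(|T|)$. One integration by parts gives $|\widehat F(\sigma)|\lesssim1/|T|$ there, and \eqref{high} follows. Its constant depends only on the support and the $C^1$ norm of $\chi$.

For \eqref{low}, use a dyadic partition of unity to write $\chi_0(\lambda)=\sum_{j\ge-j_0}\tilde\chi_j(2^j\lambda)$ for $\lambda>0$, with $\tilde\chi_j$ supported in $[\frac12,2]$ and bounded in $C^1$. As $0$ is not an eigenvalue, \eqref{high} bounds the norm in \eqref{low} by $C\sum_{j\ge-j_0}\min\{2^{-3j},2^{-2j}/|t|\}\lesssim(1+|t|)^{-1}$.
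\end{proof}

The rest of the paper proves Proposition \ref{main}. Fix a smooth function $\kappa$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Section \ref{secmodes} describes the modes at high frequency, and Section \ref{sechigh} uses this to bound $\kappa(k/8)U$ in $\W$. Section \ref{seclow} bounds $(1-\kappa(k/8))U$ and $J_0(kd)$. The Appendix checks an integral representation of $H_\nu$ and states the rule we use for integrating by parts.

\section{High-frequency case. The form of the modes}\label{secmodes}

Set $f_1(w)=i(\cosh w-1)$ and $f_2(w)=\sinh w-w$. For $0<\epsilon\le\frac14$, let $\Gamma=\Gamma_-\cup\Gamma_+$ be the path, oriented from left to right, with
\[
\Gamma_-=\{-u-i\epsilon\min(u,1):u\ge0\},\qquad \Gamma_+=\{u+i\min(u,2):u\ge0\}.
\]
Thus $u=|\Re w|\sim|w|$ on $\Gamma$. The next lemma is proved in the Appendix.

\begin{lemma}\label{hankel}
Let $\nu\in\R$ and $y,k>0$.
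\begin{enumerate}
\item[(a)] If $0\le\alpha<\frac\pi2+\epsilon$, $p=y\sin\alpha$ and $m=y\cos\alpha$, then
\[
H_\nu(y)=e^{i(p-\nu\alpha)}A,\qquad A=\frac1{\pi i}\int_\Gamma e^{\Theta}\,dw,\qquad \Theta=pf_1+mf_2-(\nu-m)w .
\]
\item[(b)] On $\Gamma$ we have $|f_1|\lesssim\cosh u-1$, $|f_2|\lesssim\sinh u-u$ and
\[
\Re f_1\le-c\,\epsilon\,(\cosh u-1),\qquad \Re f_2\le-c\,(\sinh u-u).
\]
On $\Gamma_-$ the last constant can be taken to be $1-4\epsilon^2$. On $\Gamma_+$ we have $\Re\cosh w\le1$.
\item[(c)] With $G(u)=\nu u-k\sinh u$, we have $|H_\nu(k)|^2\gtrsim\int_0^\infty\jp{k\sinh u}^{-1/2}e^{2G(u)}\,du$.
\end{enumerate}
\end{lemma}

We take $\epsilon=\frac14$ unless we say otherwise. When a path depends on the parameters, we first differentiate with the path fixed and choose it afterwards. Put
\[
Q=p(\cosh u-1)+|m|(\sinh u-u).
\]
Since $Q\ge pu^2/2+|m|u^3/6$, we have for $0<\lambda\le1$ and $N\ge0$
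\begin{equation}\label{Qint}
\int_\Gamma(1+Q)^Ne^{-\lambda Q}\,|dw|\lesssim\lambda^{-N-1}\big(p+|m|^{2/3}\big)^{-1/2}.
\end{equation}

\subsection{The glancing modes}

This case includes all $\nu\ge k$. Write
\[
\nu=k+\mu,\qquad \mu=k^{1/3}\zeta,\qquad k\ge8,\quad\zeta\ge-2,
\]
and use $(k,\zeta)$ as coordinates. Let $D$ denote any product, possibly empty, of $k\partial_k$ and $\partial_\zeta$. A function $g$ is \emph{tempered} if each $Dg$ is $O(\jp\zeta^C)$ for some $C$. It is \emph{rapidly decreasing} if each $Dg$ is $O(\jp\zeta^{-N})$ for every $N$. These bounds must be uniform in $k$ and in the parameter $\rho\ge1$. Set
\[
\alpha_\rho=\arccos(1/\rho),\qquad p_\rho=k\sqrt{\rho^2-1},\qquad q_\rho=p_\rho+k^{2/3},\qquad\psi_\rho=p_\rho-\nu\alpha_\rho ,
\]
and note that $Dq_\rho^{\pm1/2}=O(q_\rho^{\pm1/2})$.

\begin{lemma}\label{lemgl}
There are a rapidly decreasing $\sigma_\rho$ and a tempered $g_\rho$ such that
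\[
S_\nu(\rho)=q_\rho^{-1/2}e^{i\psi_\rho}\sigma_\rho,\qquad J_\nu(k\rho)=q_\rho^{-1/2}\Re\big(e^{i\psi_\rho}g_\rho\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{hankel}(a) with $y=k\rho$ and $\alpha=\alpha_\rho$, so that $p=p_\rho$ and $m=k$. It gives $H_\nu(k\rho)=e^{i\psi_\rho}A_\rho$, with exponent $\Theta=p_\rho f_1+kf_2-\mu w$. Since $k^{1/3}|w|\lesssim Q^{1/3}$ and $\zeta\ge-2$,
\begin{equation}\label{DTheta}
|D\Theta|\lesssim\jp\zeta(1+Q)\ \text{ on }\Gamma,\qquad \Re\Theta\le C-cQ\ \text{ on }\Gamma_+ .
\end{equation}

\emph{Step 1: the quotient $A_\rho/A_1$.} Let $\gamma$ be the point where $G$ attains its maximum on $[0,\infty)$, and let $E=e^{G(\gamma)}\ge1$. We claim that
\begin{equation}\label{updown}
|DA_\rho|\lesssim\jp\zeta^CE\,q_\rho^{-1/2},\qquad |A_1|=|H_\nu(k)|\gtrsim\jp\zeta^{-1}E\,k^{-1/3}.
\end{equation}
Take $\epsilon=1/(4\jp\zeta)$ and write $P=k(\sinh u-u)$, so that $G=\mu u-P$. On $\Gamma_-$,
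\[
\Re(kf_2-\mu w)\le\mu u-(1-4\epsilon^2)P=(1-10\epsilon^2)G+5\epsilon^2(2\mu u-P)-\epsilon^2P .
\]
Here $2\mu u-P\le2\mu u-ku^3/6\le C\jp\zeta^{3/2}$. Hence $\Re\Theta\le\log E+C-c\epsilon^2Q$ on $\Gamma_-$, and the same holds on $\Gamma_+$ by \eqref{DTheta}. The upper bound in \eqref{updown} now follows from \eqref{DTheta} and \eqref{Qint}.

For the lower bound, note that $\gamma=0$ if $\zeta\le0$ and $k\cosh\gamma=\nu$ otherwise. In both cases
\[
|G'(\gamma)|\le2k^{1/3},\qquad k\sinh\gamma\lesssim k^{2/3}\jp\zeta,\qquad k\cosh\gamma\lesssim k\jp\zeta .
\]
On the interval $0\le u-\gamma\le k^{-1/3}\jp\zeta^{-1}$ we therefore have $|G''(u)|=k\sinh u\lesssim k^{2/3}\jp\zeta$, and so $G(u)\ge G(\gamma)-C$. Restricting the integral in Lemma \ref{hankel}(c) to this interval gives $|H_\nu(k)|^2\gtrsim k^{-2/3}\jp\zeta^{-3/2}E^2$. This proves \eqref{updown}.

The factors $E$ cancel in every derivative of $A_\rho/A_1$. As $q_1=k^{2/3}$, the function $k^{-1/3}q_\rho^{1/2}A_\rho/A_1$ is tempered.

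\emph{Step 2: decay of $J_\nu(k)$.} Take $\rho=1$, so that $\psi_1=0$, $\Theta=kf_2-\mu w$ and $Q=k(\sinh u-u)$. Let $w_0=k^{-1/3}$ and deform $\Gamma$ into $(-\infty,w_0]\cup(w_0+\Gamma_+)$. The first part contributes only to $\Im H_\nu(k)$, so
\[
J_\nu(k)=\Re\frac1{\pi i}\int_{\Gamma_+}e^{kf_2(w_0+w)-\mu w_0-\mu w}\,dw .
\]
We have $\mu w_0=\zeta$ and
\[
f_2(w_0+w)=f_2(w_0)+(\cosh w-1)\sinh w_0+f_2(w)\cosh w_0+(\cosh w_0-1)w .
\]
By Lemma \ref{hankel}(b), $kf_2(w_0+w)$ has modulus $O(1+Q)$ and real part at most $C-cQ$. So the exponent has real part at most $C-\zeta-cQ$, and its derivatives are $O(\jp\zeta(1+Q))$. By \eqref{Qint}, $|DJ_\nu(k)|\lesssim\jp\zeta^Ce^{-\zeta}k^{-1/3}$. With Step 1, this shows that $\sigma_\rho=q_\rho^{1/2}J_\nu(k)A_\rho/A_1$ is rapidly decreasing.

\emph{Step 3: the form of $J_\nu(k\rho)$.} Let $\tilde\kappa=\kappa(p_\rho k^{-2/3}\jp\zeta^{-2})$, which is tempered, and set
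\[
g_\rho=q_\rho^{1/2}e^{-i\psi_\rho}\big(\tilde\kappa\,H_\nu(k\rho)+(1-\tilde\kappa)J_\nu(k\rho)\big).
\]
The stated identity holds, and we check that both terms are tempered.

On the support of $\tilde\kappa$ we have $|\mu w|\le p_\rho^{1/2}|w|\lesssim Q^{1/2}$. With $\epsilon=\frac14$, this gives $\Re\Theta\le C-cQ$ on all of $\Gamma$. So $q_\rho^{1/2}A_\rho$ is tempered there.

On the support of $1-\tilde\kappa$ we have $\alpha_\rho\le\tan\alpha_\rho=p_\rho/k\le2k^{-1/3}\jp\zeta^2$. Using the path $(-\infty,0]\cup[0,i\alpha_\rho]\cup(i\alpha_\rho+\Gamma_+)$ in \eqref{sommerfeld}, we get
\[
J_\nu(k\rho)=\frac1\pi\int_0^{\alpha_\rho}\cos\big(k(\rho\sin v-v)-\mu v\big)\,dv+\Re\Big(\frac{e^{i\psi_\rho}}{\pi i}\int_{\Gamma_+}e^\Theta\,dw\Big).
\]
For $0\le v\le\alpha_\rho$ we have $0\le\rho\sin v-v\le\tan\alpha_\rho-\alpha_\rho\le\tan^3\alpha_\rho$. The argument of the cosine is therefore tempered, uniformly in $v$. So is $\psi_\rho$, its value at $v=\alpha_\rho$. Finally, $q_\rho^{1/2}\alpha_\rho\lesssim\jp\zeta^3$, and $q_\rho^{1/2}\int_{\Gamma_+}e^\Theta dw$ is tempered by \eqref{DTheta} and \eqref{Qint}.
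\end{proof}

\subsection{The non-glancing modes}

Here we write $\nu=kb$ with $-1<b<1$, and use $(k,b)$ as coordinates. Set
\[
\delta=1-b,\qquad\beta_\rho=\sqrt{\rho^2-b^2},\qquad\xi_\rho=\beta_\rho-b\arccos(b/\rho).
\]
For $b\ge-\frac34$, $\rho\ge1$ and any fixed real exponent $\tau$,
\begin{equation}\label{beta}
\beta_\rho^2\sim\rho(\rho-1+\delta)\ge\delta,\qquad|(\delta\partial_b)^j\beta_\rho^\tau|\lesssim\beta_\rho^\tau .
\end{equation}
We call $a$ a \emph{symbol} if $(k\partial_k)^j(\delta\partial_b)^la=O(1)$ for all $j,l\ge0$.

\begin{lemma}\label{lemng}
There is $b_0\in(0,\frac14)$ such that, for $k\ge8$ and $-b_0\le b\le1-k^{-2/3}$,
\[
H_{kb}(k\rho)=(k\beta_\rho)^{-1/2}e^{ik\xi_\rho}a_\rho(k,b),
\]
where $a_\rho$ is a symbol, uniformly in $\rho\ge1$, and $|a_1|\gtrsim1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{hankel}(a) with $y=k\rho$ and $\alpha=\arccos(b/\rho)$, which is allowed if $b_0$ is small. Then $p=k\beta_\rho$, $m=\nu=kb$ and $\Theta=pf_1+mf_2$. We have $\Re\Theta\le-cQ$. For $b\ge0$ this is Lemma \ref{hankel}(b). For $b<0$ it holds when $b_0$ is small, because $|m|\le2b_0p$ and $\sinh u-u\le\cosh u-1$.

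By \eqref{beta}, and since $\delta\partial_bm=k\delta\lesssim p$, all derivatives of $\Theta$ along $k\partial_k$ and $\delta\partial_b$ are $O(Q)$. So $a_\rho=p^{1/2}A$ is a symbol, by \eqref{Qint}.

For $0\le u\le(k\delta)^{-1}$ we have $u\le k^{-1/3}$. Hence $G(u)=-k\delta u-k(\sinh u-u)\ge-C$ and $\jp{k\sinh u}\lesssim1/\delta$. Lemma \ref{hankel}(c) gives $|H_{kb}(k)|^2\gtrsim(k\delta)^{-1}\delta^{1/2}\sim(k\beta_1)^{-1}$.
\end{proof}

\section{High-frequency case. Estimates for the spectral density}\label{sechigh}

Choose a smooth function $\eta$ with $\eta(b)+\eta(-b)=1$ and $\eta(b)=0$ for $b\le-b_0$. For $k\ge8$, the function $\nu\mapsto\eta(\nu/k)R_\nu$ is in the Schwartz class, by \eqref{R1} and Lemma \ref{lemgl}. Since $R_{-n}=R_n$, Poisson summation gives
\[
U(k)=\sum_\pm\sum_{n\in\Z}e^{\pm in\theta}\eta(n/k)R_n=\sum_\pm\ \sum_{\omega\in\pm\theta+2\pi\Z}\ \int_\R e^{i\nu\omega}\eta(\nu/k)R_\nu\,d\nu .
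\]
Recall that $\zeta=(\nu-k)/k^{1/3}$. If $\zeta\ge-2$, then $\nu/k\ge\frac12$ and $\eta(\nu/k)=1$. So $\kappa(k/8)$ times the last integral is the sum of
\[
I_{gl}=\kappa(k/8)\int e^{i\nu\omega}\big(1-\kappa(-\zeta)\big)R_\nu\,d\nu,\qquad
I_{ng}=\kappa(k/8)\int e^{i\nu\omega}\kappa(-\zeta)\,\eta(\nu/k)R_\nu\,d\nu .
\]
Summing the next two propositions over $\omega$ yields
\begin{equation}\label{Uhigh}
\|\kappa(k/8)\,U\|_\W\lesssim1 .
\end{equation}

\subsection{Bounds for the glancing part}

\begin{prop}
For all $\omega\in\R$ and $r,s>1$, we have $\|I_{gl}\|_\W\lesssim\jp\omega^{-2}$.
\end{prop}

\begin{proof}
By \eqref{R1} and Lemma \ref{lemgl}, $I_{gl}$ is a finite sum of terms
\[
k^{1/3}(q_rq_s)^{-1/2}\int e^{i(\nu\omega\pm\psi_r\pm\psi_s)}f(k,\zeta)\,d\zeta .
\]
The two signs are independent, and $f$ is rapidly decreasing, smooth, and supported in $k\ge8$, $\zeta\ge-2$. The phase equals $k\ell+k^{1/3}\zeta\tilde\omega$, where
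\[
\tilde\omega=\omega\mp\alpha_r\mp\alpha_s,\qquad\ell=\tilde\omega\pm\sqrt{r^2-1}\pm\sqrt{s^2-1}.
\]
So the term is $e^{ik\ell}a(k)$ with $a(k)=k^{1/3}(q_rq_s)^{-1/2}\widehat f(k,-k^{1/3}\tilde\omega)$, the Fourier transform being taken in $\zeta$. Let $q=\max(q_r,q_s)$. As $q_r,q_s\ge k^{2/3}$,
\[
|(k\partial_k)^ja|\lesssim q^{-1/2}\jp{k^{1/3}\tilde\omega}^{-3},\qquad
\jp{k\ell}\lesssim q+k|\tilde\omega|\lesssim q\,\jp{k^{1/3}\tilde\omega}.
\]
Hence $\|a\|_\ell\lesssim\jp{\tilde\omega}^{-2}\lesssim\jp\omega^{-2}$.
\end{proof}

\subsection{Bounds for the non-glancing part}

\begin{prop}
For all $\omega\in\R$ and $r,s>1$, we have $\|I_{ng}\|_\W\lesssim\jp\omega^{-2}$.
\end{prop}

\begin{proof}
Note that $-\zeta=k^{2/3}\delta$. By \eqref{R2} and Lemma \ref{lemng}, $I_{ng}$ is a sum of four integrals
\begin{equation}\label{osc}
\int e^{ik\Phi(b)}\frac{a(k,b)}{\sqrt{\beta_r\beta_s}}\,db,\qquad
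\Phi=b\omega\pm(\xi_r+\xi_s)\quad\text{or}\quad\Phi=b\omega\pm(\xi_r+\xi_s-2\xi_1),
\end{equation}
where $a$ is a symbol supported in $k\ge8$, $-b_0\le b\le1-k^{-2/3}$.

\emph{The phases.} All four satisfy, for $-\frac34\le b<1$,
\begin{gather}
\Phi''\ne0,\qquad|(\delta\partial_b)^j\Phi''|\lesssim|\Phi''|,\qquad|\Phi'-\omega|\le2\pi,\label{P1}\\
|\Phi(1)-\Phi-\delta\Phi'|\lesssim\delta^2|\Phi''|,\label{P2}\\
|\Phi-b\Phi'|\le\beta_r\beta_s|\Phi''|.\label{P3}
\end{gather}
Indeed, $\xi_\rho'=-\arccos(b/\rho)$ and $\xi_\rho''=1/\beta_\rho$. Thus
\[
|\Phi''|=\sum_{\rho=r,s}\int_{L_\rho}y\,\beta_y^{-3}\,dy,
\]
with $L_\rho=(\rho,\infty)$ for the first pair of phases and $L_\rho=(1,\rho)$ for the second. Now \eqref{beta} gives \eqref{P1}. It also shows that $\delta^{3/2}|\Phi''|$ is comparable to a nondecreasing function of $\delta$. So the Taylor remainder in \eqref{P2} is at most
\[
\int_0^\delta x\,|\Phi''(1-x)|\,dx\lesssim|\Phi''(b)|\int_0^\delta x\,(\delta/x)^{3/2}dx=2\delta^2|\Phi''(b)| .
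\]
Finally, $\xi_\rho-b\xi_\rho'=\beta_\rho$. For the first pair, \eqref{P3} is an equality. For the second it reads
\[
(\beta_r-\beta_1)+(\beta_s-\beta_1)\le\frac{\beta_s}{\beta_1}(\beta_r-\beta_1)+\frac{\beta_r}{\beta_1}(\beta_s-\beta_1),
\]
which holds because $\beta_r,\beta_s\ge\beta_1$.

By \eqref{beta} and \eqref{P1}, $\beta_r$, $\beta_s$ and $|\Phi''|$ change by bounded factors when $\delta$ does. Also, $\Phi'$ has at most one zero $b_*$ in $[-\frac12,1)$, and it does not depend on $k$. If $b_*$ exists, put $\delta_*=1-b_*$ and $\kappa_*=\kappa(16|b-b_*|/\delta_*)$. Otherwise put $\kappa_*=1$. In both cases $\kappa_*$ is a symbol, and we split $a=(1-\kappa_*)a+\kappa_*a$.

We write each of the two resulting integrals as $e^{ik\ell}V(k)$ for a suitable $\ell$, so that $V$ has phase $\varphi=k(\Phi-\ell)$. Applying $(k\partial_k)^j$ to $V$, with $j\le3$, replaces its symbol by a polynomial in $\varphi$ of degree at most $3$ whose coefficients are symbols.

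\emph{Near the critical point.} The term with $1-\kappa_*$ occurs only if $|\omega|\le2\pi$, and is supported in $|b-b_*|\le\delta_*/8$. Take $\ell=\Phi(b_*)$ and substitute
\[
b=b_*+\lambda y,\qquad\lambda^{-2}=\delta_*^{-2}+k|\Phi''(b_*)| .
\]
Then $\varphi=O(y^2)$ and $\partial_y^j\varphi=O(1)$ for $j\ge2$. Moreover $\jp{\partial_y\varphi}\sim\jp y$, since either $k\lambda^2|\Phi''(b_*)|\ge\frac12$ or $|y|\le1$ on the support. Lemma \ref{ibp} with $N=8$ gives $|(k\partial_k)^jV|\lesssim\lambda(\beta_r\beta_s)^{-1/2}$, with $\beta_r,\beta_s$ evaluated at $b_*$. By \eqref{beta} and \eqref{P3}, $\lambda^{-2}\beta_r\beta_s\gtrsim1+k|\ell|$. Hence $\|V\|_\ell\lesssim1\lesssim\jp\omega^{-2}$.

\emph{Away from the critical point.} Let $b$ lie in the support of $\kappa_*a$. If $b_*$ exists, then $\delta\le\delta_*+|b-b_*|\le17|b-b_*|$. So in either case the monotone function $\Phi'$ has no zero in $(b-\delta/17,b+\delta/17)\subset[-\frac12,1)$. Integrating $\Phi''$ over the half of this interval on which $|\Phi'|\le|\Phi'(b)|$, we find
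\begin{equation}\label{nonstat}
\delta|\Phi''(b)|\lesssim|\Phi'(b)| .
\end{equation}
Take $\ell=\Phi(1)$ and put $B=\delta\partial_b\varphi=k\delta\Phi'$. By \eqref{P1}, \eqref{P2} and \eqref{nonstat}, $(\delta\partial_b)^j\varphi=O(|B|)$ for all $j\ge0$. Lemma \ref{ibp}, with the vector field $\delta\partial_b$ and $N=6$, gives
\begin{equation}\label{Vbound}
|(k\partial_k)^jV|\lesssim\int\jp B^{-3}\frac{db}{\sqrt{\beta_r\beta_s}},
\end{equation}
where the integral is over the support of $\kappa_*a$.

We bound $B$ from below in two ways. First, $k\delta\ge1$, so $\jp B\gtrsim\jp\omega$ by \eqref{P1}. Second, \eqref{P2}, \eqref{P3}, \eqref{nonstat} and $\beta_r\beta_s\gtrsim\delta$ give $|\ell|\lesssim\beta_r\beta_s|\Phi'|/\delta$. This says that $|B|\gtrsim k|\ell|Y^2$, where
\[
Y=\delta\,\big(rs(r-1+\delta)(s-1+\delta)\big)^{-1/4}\sim\frac{\delta}{\sqrt{\beta_r\beta_s}} .
\]
We have $Y\le2$ and $d\log Y/d\log\delta\ge\frac12$. So the right side of \eqref{Vbound} is at most
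\[
C\jp\omega^{-2}\int\frac{Y}{1+k|\ell|Y^2}\frac{d\delta}\delta
\lesssim\jp\omega^{-2}\int_0^2\frac{dY}{1+k|\ell|Y^2}\lesssim\jp\omega^{-2}\jp{k\ell}^{-1/2}.\qedhere
\]
\end{proof}

\section{Small frequency case}\label{seclow}

For bounded $k$, the series \eqref{split} can be estimated term by term.

\begin{lemma}\label{lemlow}
Let $n\ge0$ be an integer and $0\le j\le3$.
\begin{enumerate}
\item[(a)] For $y>0$ we have $J_n(y)=\Re(e^{iy}\tilde g_n(y))$, where $|(y\partial_y)^j\tilde g_n|\lesssim\jp n^7\jp y^{-1/2}$.
\item[(b)] For $0<k\le16$ and $\rho\ge1$ we have $|(k\partial_k)^j(e^{-ik\rho}S_n(\rho))|\lesssim C^n(n!)^{-1}\jp{k\rho}^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{hankel} with $\alpha=\pi/2$, $p=y$ and $m=0$ gives $H_n(y)=e^{i(y-n\pi/2)}A(y)$, where
\begin{equation}\label{Alow}
|(y\partial_y)^jA(y)|\lesssim\int_0^\infty e^{nu-2cy(\cosh u-1)}\,du .
\end{equation}

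(a) For $y\ge\jp n^2$ the right side of \eqref{Alow} is $O(y^{-1/2})$. For $y\le2\jp n^2$ we use $|\partial_y^jJ_n|\le1$, which follows from Bessel's formula $J_n(y)=\frac1\pi\int_0^\pi\cos(y\sin v-nv)\,dv$. So we may take $\tilde g_n=e^{-iy}(\tilde\kappa H_n+(1-\tilde\kappa)J_n)$ with $\tilde\kappa=\kappa(y/\jp n^2)$.

(b) Put $E_n=(n/k)^n$ for $n\ge1$ and $E_0=\log(2+1/k)$. We claim that, for $y\ge k$,
\begin{equation}\label{updownlow}
|(y\partial_y)^jA(y)|\lesssim C^nE_n\jp y^{-1/2},\qquad|A(k)|\gtrsim C^{-n}E_n .
\end{equation}
For $y\le1$, the integral in \eqref{Alow} is $O(\int_0^\infty e^{nu-cye^u}du)$. This is $O((n-1)!\,(cy)^{-n})$ if $n\ge1$, and $O(\log(2+1/y))$ if $n=0$. For $y\ge1$, it is at most
\[
\sup_{u\ge0}e^{nu-c(\cosh u-1)}\int_0^\infty e^{-cy(\cosh u-1)}du\lesssim(Cn)^ny^{-1/2},
\]
where $0^0=1$. As $k\le16$, this proves the upper bound. For $n\ge1$, restricting the integral in Lemma \ref{hankel}(c) to $16n\le ke^u\le32n$ gives $|H_n(k)|^2\gtrsim n^{-1/2}e^{-32n}(16n/k)^{2n}$. For $n=0$, the lower bound holds because $H_0$ has no positive zeros and $H_0(k)/\log k\to2i/\pi$ as $k\to0$.

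Now $e^{-ik\rho}S_n(\rho)=e^{-ik}J_n(k)A(k\rho)/A(k)$. By \eqref{updownlow}, the quotient and its first three $k\partial_k$-derivatives are $O(C^n\jp{k\rho}^{-1/2})$. The power series of $J_n$ gives $(k\partial_k)^jJ_n(k)=O(C^n/n!)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By \eqref{R1} and Lemma \ref{lemlow}, for $n\ge0$ the function $(1-\kappa(k/8))R_n$ is a sum of at most five terms $e^{ik\ell}a(k)$, with $\ell=\pm r\pm s$ and
\[
|(k\partial_k)^ja|\lesssim\frac{C^n}{n!}\jp{kr}^{-1/2}\jp{ks}^{-1/2}\lesssim\frac{C^n}{n!}\jp{k\ell}^{-1/2},\qquad j\le3 .
\]
Summing over $n$ gives $\|(1-\kappa(k/8))U\|_\W\lesssim1$. Lemma \ref{lemlow}(a) with $n=0$ gives $\|J_0(kd)\|_\W\lesssim1$, the case $d=0$ being trivial. Together with \eqref{split} and \eqref{Uhigh}, these bounds prove the proposition.
\end{proof}

\section{Appendix}

\subsection{Hankel functions}

For real $\nu$ and $y>0$ we use the formulas of Schl\"afli--Sommerfeld and of Nicholson \cite[(10.9.18), (10.9.30)]{DLMF}:
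\begin{align}
H_\nu(y)&=\frac1{\pi i}\int_{-\infty}^{+\infty+\pi i}e^{y\sinh w-\nu w}\,dw,\label{sommerfeld}\\
|H_\nu(y)|^2&=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh u)\cosh(2\nu u)\,du .\label{nicholson}
\end{align}

\begin{proof}[Proof of Lemma \ref{hankel}]
(a) By Cauchy's theorem, the path in \eqref{sommerfeld} may run from $-\infty+iv_-$ to $+\infty+iv_+$ whenever $|v_-|<\pi/2$ and $|v_+-\pi|<\pi/2$. The path $i\alpha+\Gamma$ is of this kind, and
\[
y\sinh(w+i\alpha)-\nu(w+i\alpha)=i(p-\nu\alpha)+\Theta .
\]

(b) The bounds on $|f_1|$ and $|f_2|$ follow from $|\Im w|\le\min(u,2)$. Write $w=\pm(u+iv)$ on $\Gamma_\pm$. Then
\[
\Re f_1=-\sinh u\sin v,\qquad\Re f_2=\pm(\sinh u\cos v-u).
\]
The bound on $\Re f_1$ follows from $\sin v\gtrsim\epsilon\min(u,1)$.

On $\Gamma_-$, use $1-\cos v\le\frac12\epsilon^2\min(u,1)^2$ and $\min(u,1)^2\sinh u\le7(\sinh u-u)$. The second inequality follows from $\sinh u-u\ge u^3/6$. Together they give $\Re f_2\le-(1-4\epsilon^2)(\sinh u-u)$.

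On $\Gamma_+$ we have $\Re\cosh w=\cosh u\cos v\le1$. Indeed, $\cosh u\cos u$ decreases on $[0,\pi/2]$, and $\cos v\le0$ for $u\ge\pi/2$. Hence $\Re f_2\le\tanh u-u$, which gives the required bound for $u\le2$. For $u\ge2$ it follows from $\cos v=\cos2<0$.

(c) This follows from \eqref{nicholson}, because $2\cosh(2\nu u)\ge e^{2\nu u}$ and
\[
K_0(x)=\int_0^\infty e^{-x\cosh v}\,dv\gtrsim\jp x^{-1/2}e^{-x}.\qedhere
\]
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{ibp}
Let $X=(c_0+c_1y)\partial_y$ with $c_0,c_1$ real and $|c_1|\le1$. Let $a\in C^N(\R)$ have compact support, or decay exponentially together with its derivatives. Let $\varphi$ be real and smooth near $\operatorname{supp}a$, with $|X^j\varphi|\lesssim\jp{X\varphi}$ on $\operatorname{supp}a$ for all $j\ge2$. Then
\[
\Big|\int e^{i\varphi}a\,dy\Big|\lesssim\int\jp{X\varphi}^{-N}\sum_{j\le N}|X^ja|\,dy .
\]
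\end{lemma}

\begin{proof}
The operator $L=\jp{X\varphi}^{-2}\big(1-i(X\varphi)X\big)$ fixes $e^{i\varphi}$. Its transpose has the form $l_0+l_1X$, where $l_0$, $l_1$ and all their $X$-derivatives are $O(\jp{X\varphi}^{-1})$ on $\operatorname{supp}a$. Apply the transpose $N$ times to $a$.
\end{proof}

\end{document}
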